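\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Firefighting with Lions in Grids and Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2007, Dumitrescu, Suzuki and \.Zyli\'nski~\cite{dsz} posed the following
problem. A grid is contaminated, and lions walk along its edges, clearing the
vertices they visit. The contamination spreads as fast as the lions move. How
many lions does it take to clear the grid? A slow sweep uses about as many
lions as there are vertices in a middle layer, while the known isoperimetric
argument cannot prove more than half of this number. The factor two hinges on
one question. {\em Can lions profit from walking away from the vertices they
guard, so that they delay the contamination instead of blocking it?}
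We show that in high dimensions they cannot. As $d\to\infty$, the grid $[n]^d$
needs $(1+o(1))\sqrt{6/(\pi d)}\;n^d/\sqrt{n^2-1}$ lions, uniformly in
$n\ge2$. On the $m\times n$ torus with $n\ge m>160$, a moving delaying barrier
gains the full factor two, and the answer is exactly $m+1$. For large
$n\times n$ grids we prove that more than $0.5005\,n$ lions are necessary.

\keywords{delaying barrier, lions and contamination, isoperimetry}
\end{abstract}

\section{Introduction and problem statement}

Suppose that $k$ lions walk on a graph whose other vertices are all
contaminated. A lion clears each vertex it visits, and in every step the
contamination spreads to the unprotected neighbours of contaminated vertices.
Equivalently, the lions must catch a man who is as fast as they are and knows
their paths in advance. The least $k$ that suffices for a graph $G$ is its
{\em lion number} $L(G)$.

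For the $n\times n$ grid, the published bounds are
$\lfloor n/2\rfloor<L\le n$~\cite{bkns,bggk}. For the $d$-dimensional grid
$[n]^d$, Berger, Gilbers, Gr\"une and Klein~\cite{bggk} proved
$L=\Theta(n^{d-1}/\sqrt d)$, which leaves the constant undetermined. Both lower
bounds rest on the observation that a clear set with $2k$ boundary vertices
cannot grow. Even with the exact isoperimetric inequality, this argument falls
short of the sweep by a factor of two.

The reason is that a lion can do two things at once. When it steps onto a
contaminated vertex, it clears this vertex, and it may also keep the vertex
behind it clear for one more step. This protection is temporary.
{\em Is a barrier that only delays the contamination a substitute for one that
blocks it?}

Kim, Klein, K\"ubel, Langetepe and Schwarzwald~\cite{kkkls} studied such a
question for a fire in the $L_1$ half-plane. Their idea is that a barrier which
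encloses nothing can pay for itself by the respite it creates, and that its
value can be found by setting this respite against the consumption along the
fire front. We borrow their terms for two similar effects. On the torus we build a delaying
barrier of lions, whose respite never ends. On grids we account for the respite
that single lions create, and use that each lion creates it in only one
direction at a time.

Our main result determines the constant for grids of high dimension. As
$d\to\infty$, uniformly in $n\ge 2$,
\[
L([n]^d)=(1+o(1))\sqrt{\frac{6}{\pi d}}\;\frac{n^d}{\sqrt{n^2-1}}\,.
\]
This is the size of a middle layer, so delaying does not help asymptotically.
For the hypercube it gives $(1+o(1))\binom{d}{\lfloor d/2\rfloor}$. The torus
lies at the other extreme. For $n\ge m>160$, the $m\times n$ torus has lion
number exactly $m+1$, although about $2m$ vertices are needed to cut it into
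halves.

For the $n\times n$ grid we do not close the gap. We prove that more than
$0.5005\,n$ lions are needed when $n$ is large. The gain is small, but to our
knowledge it is the first improvement of the constant $1/2$.

\subsection{Related work}

Dumitrescu et al.~\cite{dsz} showed that the man can evade $\Omega(\sqrt n)$
lions on the $n\times n$ grid. Brass, Kim, Na and Shin~\cite{bkns} and Berger
et al.~\cite{bggk} raised this to $\lfloor n/2\rfloor$. These two papers are
the closest to ours, and Lemma~\ref{lem:respite} refines their counting
argument. If lions and man move alternately, $\lfloor n/2\rfloor+1$ lions
suffice~\cite{bkns}. Our planar bound therefore separates simultaneous from
alternating moves by a constant factor. That recontamination can be useful was
observed in~\cite{bggk}.

Adams, Gibson and Pfaffinger~\cite{agp} applied the counting argument to
triangular grids and to general graphs, by way of the Cheeger constant.
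Bertschinger, Reddy and Mann~\cite{brm} studied clearings without
recontamination. Kim, Woo and Shin~\cite{kws} compared the lion number with
pathwidth. They showed that pathwidth plus one is an upper bound, but that
pathwidth gives no lower bound in general.

The analytic tools of Section~\ref{sec:high} are adapted from known ones.
Following the Gaussian isoperimetric profile along a diffusion or a martingale
goes back to Bakry and Ledoux~\cite{bakry} and to Barthe and Maurey~\cite{bm}.
Inequality~(\ref{eq:level}) is a version of the $2/\pi$ theorem of Khot,
Kindler, Mossel and O'Donnell~\cite{kkmo}. On the hypercube, random
restrictions were used for isoperimetry in~\cite{eklm}, and they were analysed
by revealing coordinates in random order in~\cite{eww}.

Section~\ref{sec:model} fixes the rules, and Section~\ref{sec:pre} provides the
tools. The lower bounds for high dimensions and for the plane follow in
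Sections~\ref{sec:high} and~\ref{sec:plane}. Section~\ref{sec:upper} gives the
strategies and proves that the one for the torus is optimal.

\section{Model}\label{sec:model}

In each step, every lion stays where it is or moves along an edge. Lions may
share a vertex. Let $X_t$ be the set of {\em contaminated} vertices at time
$t$, and let its complement $Y_t$ be the set of {\em clear} vertices. At time
$0$, only the vertices holding a lion are clear. A vertex $v$ belongs to
$X_{t+1}$ if and only if it holds no lion at time $t+1$ and
\begin{enumerate}
\item $v\in X_t$, or
\item $v$ has a neighbour $u\in X_t$ such that no lion moves from $v$ to $u$ in
this step.
\end{enumerate}
The graph is {\em cleared} when $X_t$ is empty. A {\em man} is a walk, possibly
with pauses, that never shares a vertex with a lion and never passes a lion on
an edge. Thus $X_t$ is the set of positions a man can have at time $t$.

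The {\em boundary} $\partial Y$ of a clear set $Y$ consists of the clear
vertices with a contaminated neighbour. For a set $R$ of edges, $\partial_RY$
consists of the clear vertices joined to a contaminated vertex by an edge of
$R$. We write $\Delta_t=|Y_{t+1}|-|Y_t|$. At most $k$ vertices become clear in
one step, so $\Delta_t\le k$.

The {\em grid} $[n]^d$ is the Cartesian product of $d$ paths on
$\{1,\dots,n\}$, where $n\ge2$. A {\em layer} is the set of vertices with a
given coordinate sum, and $M(n,d)$ is the size of a largest layer. The
$m\times n$ {\em torus} is the Cartesian product of two cycles of lengths $m$
and $n$.

\section{Prerequisites}\label{sec:pre}

The contamination consumes every boundary vertex that is neither occupied nor
given a respite by departing lions. To give a respite to a vertex with $j$
contaminated neighbours takes $j$ lions. We exploit this by looking at only
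some of the edges.

\begin{lemma}\label{lem:respite}
Let $k$ lions move on any graph, and let $R$ be a random set of edges that
contains each edge with probability at most $p$. Then, at every time $t$,
\[
\E\,|\partial_RY_t|\le(1+p)\,k-\Delta_t .
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of those $v\in\partial Y_t$ for which, for every
contaminated neighbour $u$, some lion moves from $v$ to $u$. A vertex of
$\partial Y_t\setminus S$ or of $X_t$ is contaminated at time $t+1$ unless it
then holds a lion. Hence $\Delta_t\le k-|\partial Y_t\setminus S|$. Each edge
between $S$ and $X_t$ is used by a lion, so there are at most $k$ such edges.
Therefore $\E\,|S\cap\partial_RY_t|\le pk$. Adding the two bounds proves the
lemma. \qed
\end{proof}

Taking all edges gives the bound of~\cite{bkns,bggk},
\begin{equation}\label{eq:two}
|\partial Y_t|\le 2k-\Delta_t .
\end{equation}
In two dimensions, let $R$ be the set $H$ of horizontal edges or the set $V$ of
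vertical edges, each with probability $1/2$. This gives
\begin{equation}\label{eq:three}
|\partial_HY_t|+|\partial_VY_t|\le 3k-2\Delta_t .
\end{equation}

We also need two standard facts about grids. Let $\varphi$ and $\Phi$ be the
standard normal density and distribution function. Put
$I=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The function $I$ is continuous,
concave and symmetric about $1/2$, and $I''=-1/I$. Let $\sigma^2=(n^2-1)/12$ be
the variance of one coordinate. Note that $n/4\le\sigma\le n$.

The first fact is the local limit theorem. As $d\to\infty$, the layer with
coordinate sum $d(n+1)/2+z\sigma\sqrt d$ has
\begin{equation}\label{eq:llt}
n^d\,\frac{\varphi(z)+o(1)}{\sigma\sqrt d}
\end{equation}
vertices, uniformly in $z$ and $n$. The usual proof by Fourier inversion is
uniform in $n$ for the following reasons. A standardised coordinate is bounded
by $\sqrt3$. The characteristic function of a centred coordinate is
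$\sin(n\theta/2)/(n\sin(\theta/2))$, and its absolute value is at most
$e^{-\sigma^2\theta^2/2}$ for $|\theta|\le2\pi/n$ and at most $\pi/(n|\theta|)$
for $|\theta|\le\pi$. In particular,
\begin{equation}\label{eq:M}
M(n,d)=(1+o(1))\,\frac{I(1/2)\,n^d}{\sigma\sqrt d}
=(1+o(1))\sqrt{\frac{6}{\pi d}}\;\frac{n^d}{\sqrt{n^2-1}}\,.
\end{equation}

The second fact is isoperimetric. Bollob\'as and Leader~\cite{bl} proved that,
among the subsets of $[n]^m$ of a given size, the number of outside neighbours
is minimised by an initial segment of an order that lists the layers one after
the other. A nonempty initial segment consists of all layers up to some $r$ and
a fraction $\alpha<1$ of layer $r+1$. Its neighbours include the rest of layer
$r+1$. They also include at least a fraction $\alpha$ of layer $r+2$, by the
normalised matching property of products of chains~\cite{anderson}. So their
number is at least the size of the smaller of these two layers. We combine this
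with~(\ref{eq:llt}), the central limit theorem and the uniform continuity of
$I$. If a fraction $\mu$ of $[n]^m$ is contaminated, we obtain
\begin{equation}\label{eq:iso}
\frac{|\partial Y|}{n^m}\ge\frac{I(\mu)-o(1)}{\sigma\sqrt m}
\qquad(m\to\infty),
\end{equation}
uniformly in $n$ and $\mu$.

\section{A lower bound of $(1-o(1))\,M(n,d)$}\label{sec:high}

Suppose that $k\le M(n,d)$ lions clear $[n]^d$. In this section $d\to\infty$,
and all error terms are uniform in $n$ and in the strategy.

Consider the step in which the clear set first reaches size $n^d/2$. Let $X$
and $Y$ be the contaminated and the clear set just before it. This step has
$\Delta_t>0$. Since $k=o(n^d)$, the set $X$ has density $1/2+o(1)$.
By~(\ref{eq:two}) and~(\ref{eq:M}),
\begin{equation}\label{eq:small}
|\partial Y|\le2k=O(n^{d-1}/\sqrt d).
\end{equation}

Fix $p\in(0,1)$, and put $m=\lfloor pd\rfloor$ and $J=d-m$. We will apply
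Lemma~\ref{lem:respite} to the edges in $m$ random directions. These edges
split the grid into copies of $[n]^m$. Passing from dimension $d$ to dimension
$m$ improves~(\ref{eq:iso}) by a factor of $1/\sqrt p$. On the other hand, $X$
is less balanced inside the copies. We show that this costs no more than a
factor of $\sqrt p$.

\subsection{Revealing one coordinate}

Choose a random order of the coordinates, and fix them one after the other to
independent uniform values. Let $Q_j$ be the subgrid that remains after $j$
coordinates have been fixed, and put
\[
\mu_j=\frac{|X\cap Q_j|}{|Q_j|},\qquad
b_j=n\cdot\frac{|\partial Y\cap Q_j|}{|Q_j|}\,.
\]
Both sequences are nonnegative martingales, and $b_0=O(d^{-1/2})$
by~(\ref{eq:small}). By the maximal inequality,
\begin{equation}\label{eq:doob}
\Pr\big[\max\nolimits_j b_j>d^{-1/4}\big]=O(d^{-1/4}).
\end{equation}

Fix $\varepsilon\in(0,1/2)$. Call $Q_j$ {\em regular} if $b_j\le d^{-1/4}$ and
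$\varepsilon\le\mu_j\le1-\varepsilon$. For the rest of this subsection we
condition on a regular $Q_j$. Error terms may depend on $\varepsilon$ and $p$,
but not on $j$ or $Q_j$.

Let $x$ be a uniform vertex of $Q_j$. For each free coordinate $i$, define
\[
f_i(a)=\Pr[x\in X\mid x_i=a]-\mu_j .
\]
A line of $Q_j$ in direction $i$ that meets both $X$ and $Y$ contains a vertex
of $\partial Y$. There are $|Q_j|/n$ lines in this direction, so at most a
fraction $b_j$ of them meet both sets. Hence any two values of $f_i$ differ by
at most $b_j$. As $f_i$ has mean zero,
\begin{equation}\label{eq:jump}
|f_i|\le d^{-1/4}.
\end{equation}

Let $F=\sum_i f_i(x_i)$ and $w^2=\E F^2=\sum_i\E f_i(x_i)^2$, where $w\ge 0$.
We claim that
\begin{equation}\label{eq:level}
w\le I(\mu_j)+o(1).
\end{equation}
This is clear if $w<d^{-1/8}$. Otherwise $Z=F/w$ has variance one and is a sum
of independent centred variables bounded by $d^{-1/8}$. By the Berry--Esseen
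theorem, its distribution function is within $o(1)$ of $\Phi$. Put
$\lambda=\Phi^{-1}(1-\mu_j)$, which is bounded in terms of $\varepsilon$. Using
Chebyshev's inequality for the tail of the integral, we get
\[
\E(Z-\lambda)_+=\int_\lambda^\infty\Pr[Z>s]\,ds
=\varphi(\lambda)-\lambda\mu_j+o(1).
\]
The definition of $f_i$ gives $\E[1_XF]=w^2$. Therefore
\[
w=\E[1_XZ]\le\lambda\mu_j+\E(Z-\lambda)_+=I(\mu_j)+o(1),
\]
which proves~(\ref{eq:level}).

The increment $\mu_{j+1}-\mu_j$ equals $f_i(a)$ for a uniform free coordinate
$i$ and a uniform value $a$. So it has mean zero and variance $w^2/(d-j)$, and
it is bounded as in~(\ref{eq:jump}). Taylor's formula, $I''=-1/I$
and~(\ref{eq:level}) now yield
\begin{equation}\label{eq:step}
\E[I(\mu_{j+1})\mid Q_j]
\ge I(\mu_j)-\frac{(1+o(1))\,w^2}{2(d-j)\,I(\mu_j)}
\ge I(\mu_j)\Big(1-\frac{1+o(1)}{2(d-j)}\Big).
\end{equation}

\subsection{Deriving the bound}

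Let $\tau$ be the first $j<J$ for which $Q_j$ is not regular, and let $\tau=J$
if there is no such $j$. The stopped sequence $I(\mu_{\min(j,\tau)})$ obeys the
last bound in~(\ref{eq:step}) before time $\tau$. It does so trivially from
time $\tau$ on, because it is then constant. Hence
\[
\E\,I(\mu_\tau)\ge I(\mu_0)\prod_{i=m+1}^{d}\Big(1-\frac{1+o(1)}{2i}\Big)
=\sqrt p\;I(1/2)+o(1).
\]
If $\tau<J$, then $I(\mu_\tau)\le I(\varepsilon)$ or the event
in~(\ref{eq:doob}) has occurred. Consequently
$\E\,I(\mu_J)\ge\sqrt p\,I(1/2)-I(\varepsilon)-o(1)$. Since $\varepsilon$ was
arbitrary,
\begin{equation}\label{eq:restr}
\E\,I(\mu_J)\ge\sqrt p\;I(1/2)-o(1).
\end{equation}

Let $R$ be the set of all edges of $[n]^d$ whose direction is free in $Q_J$. It
contains each edge with probability $m/d\le p$. Given $R$, the subgrid $Q_J$ is
uniform among the copies of $[n]^m$ formed by $R$. We apply~(\ref{eq:iso})
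inside each copy, and then~(\ref{eq:restr}) and~(\ref{eq:M}). Together with
Lemma~\ref{lem:respite} this gives
\[
(1+p)\,k\ge\E\,|\partial_RY|
\ge n^d\,\frac{\E\,I(\mu_J)-o(1)}{\sigma\sqrt m}
\ge(1-o(1))\,M(n,d).
\]
This holds for every fixed $p\in(0,1)$, so we have proved the following.

\begin{theorem}\label{thm:high}
For every $\eta>0$ there is a $d_0$ such that $L([n]^d)\ge(1-\eta)M(n,d)$ for
all $d\ge d_0$ and all $n\ge2$.
\end{theorem}

\section{A lower bound of $k>0.5005\,n$ in the plane}\label{sec:plane}

In the plane there are too few directions for the previous argument. Half of a
straight front can advance while the other half is left to retreat. We show
that this cannot go on for $n$ steps, and that turning the front is too
expensive.

Let $n$ be large, and suppose that $k=\lfloor0.5005\,n\rfloor$ lions clear
$[n]^2$. This covers smaller numbers too, since extra lions can accompany the
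others. Put
\[
\beta_t=(2k-\Delta_t)/n .
\]
By~(\ref{eq:two}) we have $|\partial Y_t|\le\beta_tn$. In one step at most $k$
vertices become clear, and so at most $k-\Delta_t$ become contaminated. Hence
\begin{equation}\label{eq:change}
|Y_t\,\triangle\,Y_{t+1}|\le\beta_tn .
\end{equation}
Call a time $t$ {\em cheap} if $\beta_t\le1.025$ and
$0.498\,n^2\le|Y_t|<n^2/2$.

\subsection{The clear set at a cheap time}

Let $t$ be cheap, and put $b=1.025\,n$. A row or column is {\em mixed} if it
contains both clear and contaminated vertices. Otherwise we call it clear or
contaminated. Let there be $r$ mixed rows and $c$ mixed columns, and suppose by
symmetry that $c\le r$. By~(\ref{eq:three}),
\begin{equation}\label{eq:rc}
r+c\le2\beta_tn-k\le1.55\,n .
\end{equation}

Suppose that there is a contaminated column. Let $h_1\ge\dots\ge h_c$ be the
numbers of clear vertices in the mixed columns. Select the first $i$ of these
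columns, and take a selected column nearest to the contaminated one. The
stretch between the two, ends included, contains a boundary vertex in at least
$h_i$ rows. Each of the other $i-1$ selected columns contains a further
boundary vertex. Hence $h_i\le b+1-i$, and the mixed columns contain at most
\begin{equation}\label{eq:stair}
bc-c^2/2+n
\end{equation}
clear vertices. If there is a clear column, the same argument bounds the number
of contaminated vertices in mixed columns by~(\ref{eq:stair}).

By~(\ref{eq:rc}) we have $c\le0.775\,n$. So some column is not mixed,
and~(\ref{eq:stair}) is less than $0.495\,n^2$. Both $X_t$ and $Y_t$ are larger
than this, so both clear and contaminated columns exist. It follows that every
row is mixed, and therefore
\begin{equation}\label{eq:beta}
\beta_t\ge1 .
\end{equation}
Now~(\ref{eq:rc}) gives $c\le0.55\,n$, and~(\ref{eq:stair}) is at most
$0.4125\,n^2+n$. We conclude:
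\begin{enumerate}
\item[(a)] There are at least $0.085\,n$ clear columns and at least $0.085\,n$
contaminated columns, and at least $0.45\,n$ of the two kinds together.
\end{enumerate}

All clear columns lie on one side of all contaminated columns. Otherwise a
contaminated column would lie between two clear ones, or two clear columns
between two contaminated ones, and every row would contain two boundary
vertices. Say that the clear columns lie on the left.

Each row has a boundary vertex in or to the right of the last clear column and
to the left of the first contaminated column. Put $s=\lfloor0.08\,n\rfloor$.
By~(a), at least two clear columns lie to the right of column $s$. So a row
with a contaminated vertex among its first $s$ vertices has a second boundary
vertex. The same holds for a row with a clear vertex among its last $s$
vertices. As $|\partial Y_t|\le1.025\,n$, we conclude:
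\begin{enumerate}
\item[(b)] In all but at most $0.025\,n$ rows, the first $s$ vertices are clear
and the last $s$ vertices are contaminated.
\end{enumerate}

We say that $t$ has {\em type} left. Undoing our two symmetry assumptions,
every cheap time has type left, right, top or bottom. If two cheap times $t$
and $t'$ have different types, then
\begin{equation}\label{eq:far}
|Y_t\,\triangle\,Y_{t'}|>0.06\,n^2 .
\end{equation}
For opposite types, (b) gives the lower bound $2s\cdot0.95\,n$. For
perpendicular types, let there be $u$ clear and $v$ contaminated columns at one
time, and $u'$ clear and $v'$ contaminated rows at the other. The two sets then
differ in at least $uv'+vu'$ vertices. By~(a), this is at least
$2\cdot0.085\cdot0.365\,n^2>0.06\,n^2$.

\subsection{Deriving the contradiction}

Let $T$ be the first time with $|Y_T|\ge n^2/2$, and let $W$ be the set of the
$\lceil1.1\,n\rceil$ times preceding $T$. We may assume that these times exist,
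by letting the lions wait at the start.

Every $t\in W$ satisfies $|Y_t|\ge0.498\,n^2$ and $\beta_t\ge1$. We show this
by backward induction. If it holds for all later times $t'\in W$, then
$\Delta_{t'}\le2k-n\le0.001\,n$ for each of them. Hence
\[
|Y_t|\ge n^2/2-k-0.001\,n\,|W|\ge0.498\,n^2 .
\]
So either $\beta_t>1.025$, or $t$ is cheap and~(\ref{eq:beta}) applies.

Since $\sum_{t\in W}\Delta_t>0$, we have
\[
\sum_{t\in W}(\beta_t-1)\le0.001\,|W|\le0.0012\,n ,
\]
and all terms of this sum are nonnegative. Thus at most $0.048\,n$ times in $W$
are not cheap, and their values $\beta_t$ add up to at most $0.0492\,n$.
By~(\ref{eq:change}), the clear sets at two consecutive cheap times differ in
at most $0.0492\,n^2+1.025\,n$ vertices. By~(\ref{eq:far}), all cheap times in
$W$ have the same type, say left.

The set $W$ contains at least $0.1\,n$ disjoint pairs $\{t,t+n-1\}$, so in one
of them both times are cheap. By~(b), at least $0.975\,n$ vertices of the last
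column are contaminated at time $t$. Let a man start from each of them and run
to the left at full speed. View all motion as continuous along the edges. For
all these men, the sum of time and $x$-coordinate has the same constant value.
For a lion this sum never decreases, and it is constant only while the lion
runs to the left in one row. So each lion stops at most one of the men.

At time $t+n-1$, the first column therefore has at least $0.975\,n-k$
contaminated vertices. This contradicts~(b).

\begin{theorem}\label{thm:plane}
For all sufficiently large $n$, the $n\times n$ grid cannot be cleared by
$0.5005\,n$ or fewer lions.
\end{theorem}

\section{Upper bounds}\label{sec:upper}

Theorem~\ref{thm:high} is matched by a sweep through the layers, as
in~\cite{bggk}. We advance in small portions to obtain the right constant for
all $n$.

Put $j=\lfloor\sqrt d\rfloor$. For $z\in[n]^j$ and $0\le r\le nd$, the
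{\em cell} $(z,r)$ consists of the vertices with coordinate sum $r$ whose first
$j$ coordinates are $z$. A cell has at most $M(n,d-j)$ vertices and may be
empty. Order the cells by increasing $r$, and for equal $r$ by decreasing
coordinate sum of $z$, breaking ties arbitrarily.

Consider an initial segment of this order, and let $U$ be the union of its
cells. A neighbour of a vertex in $(z,r)$ lies in layer $r-1$, or in $(z,r+1)$,
or in a cell $(z',r+1)$ that precedes $(z,r+1)$. So if $(z,r+1)$ belongs to the
segment, then $(z,r)$ contains no boundary vertex of $U$. To keep $U$ clear, it
is thus enough that lions stand still on the last cell of the segment for each
$z$.

We use $n^j+1$ teams of $M(n,d-j)$ lions. While $n^j$ teams stand guard, the
spare team walks onto the next cell, and this releases another team.
By~(\ref{eq:M}), the number of lions is $(1+o(1))M(n,d)$. Together with
Theorem~\ref{thm:high} we obtain our main result.

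\begin{theorem}\label{thm:main}
As $d\to\infty$, uniformly in $n\ge2$,
\[
L([n]^d)=(1+o(1))\,M(n,d)
=(1+o(1))\sqrt{\frac{6}{\pi d}}\;\frac{n^d}{\sqrt{n^2-1}}\,.
\]
\end{theorem}

\subsection{A delaying barrier on the torus}

Now consider the torus with vertices $(x,y)\in\Z_n\times\Z_m$, where
$n\ge m\ge3$. The obvious sweep uses two rings of $m$ lions, one of which
stands still. We drop the standing ring and let the other one run around the
torus at full speed. This ring encloses nothing, and the contamination follows
it. But a man who loses time against it can never make it up, so one further
lion can accumulate arbitrarily small delays.

At time $t$, let $m$ lions occupy all vertices with $x\equiv t\pmod n$, and let
one more lion stand at $(0,\lfloor t/n\rfloor\bmod m)$. The {\em lag} of a man
at $(x,y)$ is the residue of $t-x$ modulo $n$, taken in $\{1,\dots,n-1\}$. A
step to the right leaves $t-x$ unchanged. A pause or a vertical step increases
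it by one, and a step to the left increases it by two. The lag cannot wrap
around: reaching $n$ means sharing a vertex with the ring, and jumping from
$n-1$ to $n+1$ means passing a lion on an edge. So the lag never decreases.

Divide time into rounds of $mn$ steps. A man whose lag is constant during a
round runs to the right in a fixed row $y$. In this round the single lion
stands at $(0,y)$ at $n$ consecutive times, and the man meets it there. Hence
the lag of every man grows in every round. After $n-1$ rounds no man is left,
so $m+1$ lions clear the torus.

\subsection{Optimality on the torus}

Let $m>160$, and suppose that $k\le m$ lions clear the torus. Let $X$ and $Y$
be the contaminated and the clear set just before the clear set first reaches
size $mn/2$. Then
\begin{equation}\label{eq:half}
|X|,\,|Y|\ \ge\ mn/2-m\ >\ 15m^2/32+4n .
\end{equation}
By~(\ref{eq:two}) and~(\ref{eq:three}) we have $|\partial Y|\le2m-1$ and
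$|\partial_HY|+|\partial_VY|\le3m$.

Call a row or column {\em low} if at most one of its vertices is clear,
{\em full} if all are clear, and {\em split} otherwise. A split line is a
cycle, so it contains two clear vertices with a contaminated neighbour on that
line. Hence in one of the two directions at most $3m/4$ lines are split. From
now on we call the lines of this direction rows. Both the number of rows and
their length lie between $m$ and $n$, and at least $m/4$ rows are low or full.

There cannot be two low rows and two full rows. Otherwise every column would be
split or full. A full column would have a boundary vertex in each of the two
low rows. So every column would contain two boundary vertices, and
$|\partial Y|\ge2m$. Two cases remain. In both we use that
$\sum_{1\le i\le3m/4}(m-i)\le15m^2/32$.

\paragraph{Case 1: at most one row is full.}
Then there is a low row, and at most $3m/4+1$ rows are not low. Let
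$h_1\ge h_2\ge\dots$ be their numbers of clear vertices, and select the first
$i\ge3$ of them. Walk from a low row upwards to the first selected row, and
likewise downwards. This gives two disjoint stretches, which include the
selected rows but not the low row. Each contains a boundary vertex in at least
$h_i-1$ columns. At least $i-3$ other selected rows are split. Hence
$2(h_i-1)+2(i-3)\le2m-1$, so that $h_i\le m+3-i$. The first two rows and the
low rows together contain at most $3n$ clear vertices. Therefore
$|Y|\le15m^2/32+m+3n$, contradicting~(\ref{eq:half}).

\paragraph{Case 2: at most one row is low.}
Then there are two full rows, and at most $3m/4+1$ rows are not full. Let
$g_1\ge g_2\ge\dots$ be their numbers of contaminated vertices, and select the
first $i\ge1$ of them. Walk upwards from one full row and downwards from
another, in both cases stopping just before a selected row. If the two full
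rows lie in the same run of unselected rows, walk upwards from the upper one.
The two stretches are then disjoint, and each contains a boundary vertex in at
least $g_i$ columns. At least $i-1$ selected rows are split. Hence
$2g_i+2(i-1)\le2m-1$, so that $g_i\le m-i$. Therefore $|X|\le15m^2/32+m$, again
contradicting~(\ref{eq:half}).

\begin{theorem}\label{thm:torus}
For $n\ge m\ge3$, the $m\times n$ torus can be cleared by $m+1$ lions. If
$m>160$, it cannot be cleared by $m$ lions.
\end{theorem}

\section{Conclusion}

The factor two in the isoperimetric bound for lions measures what can be gained
by delaying the contamination. On the torus a delaying barrier gains all of it.
In grids of high dimension the gain is of lower order, and the lion number is
asymptotically the size of a middle layer. For the $n\times n$ grid we have only
shown that the full factor cannot be gained. We made little effort to optimise
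the constant $0.5005$, and the true constant remains undetermined, in the plane
and in every other fixed dimension $d\ge3$.

\end{document}
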